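\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\title[A Square-Root Bound for Permutation Binomials]{A Square-Root Bound for Permutation Binomials over Extension Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Masuda and Zieve proved that $X^r(X^s+a)$, with $a\ne0$, can permute a prime field $\mathbb F_p$ only if $\gcd(s,p-1)>\sqrt p-1$. The corresponding inequality over $\mathbb F_{p^m}$ is false. We show that a square-root bound holds for one of the cyclotomic factors of $p^m-1$, up to a power of $g_1=\gcd(s,p-1)$: every such permutation binomial of $\mathbb F_{p^m}$ satisfies
\[
 \gcd(s,\Phi_n(p))\geqslant\Phi_n(p)^{1/2}/(2g_1)^{C(m)}
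\]
for some $n\mid m$. We also obtain nonexistence results beyond the square-root range. For example, if $m$ is prime and $k\equiv k_0\pmod{p-1}$ with $k_0\ne1$, then $X^k+aX$ permutes $\mathbb F_{p^m}$ only if $\gcd(k-1,p^m-1)\gg_{m,k_0}p^{m-1}$. The proofs use Hermite's criterion with power sums that have several nonzero terms.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$ and an integer $m\geqslant2$, and write $q:=p^m$. We ask for which exponents the binomial
\[
 f(X):=X^r(X^s+a),\qquad r,s\geqslant1,\quad a\in\mathbb F_q^\times,
\]
can permute $\mathbb F_q$. Put $g:=\gcd(s,q-1)$; the integer $t:=(q-1)/g$ is the \emph{index} of $f$. Our answer depends on how $g$ is distributed among the factors of $q-1=\prod_{n\mid m}\Phi_n(p)$. For $n\mid m$, define
\[
 g_n:=\gcd(s,\Phi_n(p)),\qquad
 \tau_n:=\left(\frac{\Phi_n(p)}{g_n}\right)^{1/\varphi(n)},\qquad
 \tau:=\min_{n\mid m}\tau_n .
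\]
Thus $1\leqslant\tau\leqslant\tau_1=(p-1)/g_1$, and $\tau$ is small when $s$ is divisible by nearly all of some $\Phi_n(p)$. Also define the \emph{height} of the exponents modulo $p-1$ by
\[
 H:=\min\{\max(|c|,|d|):c,d\in\mathbb Z,\ c\ne d,\ cr\equiv d(r+s)\!\!\pmod{p-1}\}.
\]
In the following theorems, $C$ is a constant depending only on $m$.

\begin{theorem}[Square-root bound]\label{thm:main}
If $f$ permutes $\mathbb F_q$, then
\[
 \gcd(s,\Phi_n(p))\geqslant\frac{\Phi_n(p)^{1/2}}{(2g_1)^C}
 \qquad\text{for some }n\mid m.
\]
If in addition $H>2mg_1$, the denominator can be replaced by $C$.
\end{theorem}

In particular, if $\gcd(s,p^n-1)$ is bounded for the proper divisors $n$ of $m$, then $g\gg\Phi_m(p)^{1/2}$. For prime $m$, this says that $g\gg p^{(m-1)/2}$ whenever $\gcd(s,p-1)$ is bounded. No condition is placed on $r$ or $a$. Under conditions on $r$ modulo $p-1$, we can go far beyond the square root.

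\begin{theorem}[Most exponents]\label{thm:most}
Fix $s$. The integers $r$ for which $f$ permutes $\mathbb F_q$ for some $a\in\mathbb F_q^\times$ lie in at most $Cg_1^2p/\tau$ residue classes modulo $p-1$.
\end{theorem}

\begin{theorem}[Prime extension degree]\label{thm:prime}
If $m$ is prime and $f$ permutes $\mathbb F_q$, then $t\leqslant(2H)^Cp$.
\end{theorem}

For $X^k+aX$ with $k\equiv k_0\pmod{p-1}$ and $k_0\ne1$, we have $H\leqslant\max(|k_0|,1)$. Theorem~\ref{thm:prime} then excludes every index above a constant multiple of $p$, whereas a square-root bound would exclude only those above $p^{m/2}$. Index $p-1$ does occur: Tucker and Zieve showed that $X^{p+2}+aX$ permutes $\mathbb F_{p^2}$ when $a^{p-1}$ has order $6$; see \cite[\S4]{MZ}. There $g_1=2$, $g_2=p+1$ and $H\leqslant3$.

Over prime fields, Masuda and Zieve \cite[Theorem~1.3]{MZ} proved $g>\sqrt p-1$, following work of Wan \cite{Wan} and Turnwald \cite{Tur}; a refinement is in \cite[Theorem~1.7]{ABK}. They noted that the result fails over extension fields, and that the known departures from their heuristic are tied to subfields \cite[\S\S1, 4]{MZ}. The additive binomials $X^p+aX$ have $g=p-1$ in every degree. Li, Feng and Wang \cite{LFW} gave nonadditive examples with $g=3(q^{1/3}-1)$ in characteristic $2$. In both cases $s$ is divisible by a whole factor $\Phi_n(p)$, which is why Theorem~\ref{thm:main} treats these factors separately.

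Our starting point is the theorem of Tang and Fan \cite[Theorem~1.1]{TFa} that each value of $g$ occurs in finitely many characteristics. For $6\nmid g$ they obtain $p\leqslant2^g-1$ \cite[Remark~2.4]{TFa}, a logarithmic lower bound for $g$. Complete classifications are known for $s=Q-1$ \cite{Fan,NPYY} and $s=2(Q-1)$ \cite{TFb}, where $\mathbb F_Q$ is a subfield of $\mathbb F_q$; see also \cite{HPL}. The theorems above do not prescribe the shape of $s$.

Our results have two limitations. The constants depend on $m$, so the results concern large characteristic, whereas the finiteness in \cite{TFa} is uniform in $m$. Also, when $H\leqslant2mg_1$ we have not removed the factor $(2g_1)^C$, so in that case Theorem~\ref{thm:main} is informative only for $g_1$ below a small power of $p$.

The proofs in \cite{Wan,Tur,MZ} exhibit a power sum of $f$ with exactly one nonzero term. Section~\ref{sec:diag} adapts that idea to powers whose base-$p$ digits are all equal. This proves Theorem~\ref{thm:most} and reduces Theorem~\ref{thm:main} to exponents of small height. For these we allow several terms. Small height provides a progression of power sums along which each term is hypergeometric. In Section~\ref{sec:indep} we show that such terms can cancel only if their digits satisfy certain coincidences. This is a finite-range version, modulo $p$, of the classical linear independence of dissimilar hypergeometric terms \cite[\S5.6]{PWZ}. Sections~\ref{sec:few} and~\ref{sec:prime} construct power sums with few terms and without those coincidences.

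\section{Power sums and digit lattices}\label{sec:lattice}
From now on, $f$ permutes $\mathbb F_q$, and implied constants depend only on $m$. Let $(u,v)$ be $(r,r+s)$ or $(r+s,r)$; either order may be used. Then $f$ is a scalar multiple of $bX^u+X^v$, where $b=a^{\pm1}$. We have $\gcd(r,g)=1$ by \cite[Lemma~2.1]{TFa}, so $\gcd(u,v,q-1)=1$.

Coordinates in $\mathbb R^m$ are indexed by $0,\ldots,m-1$. We write $e_i$ for the unit vectors, $\one:=(1,\ldots,1)$, and $|\cdot|$ for the maximum norm. An inequality between a vector and a number applies to every coordinate. For $A\in\mathbb Z^m$ put $[A]:=\sum_iA_ip^i$, and put $A!:=\prod_iA_i!$ if $A\geqslant0$. Define
\begin{align*}
 \Gamma&:=\{(A,B)\in\mathbb Z^m\times\mathbb Z^m:u[A]+v[B]\equiv0\!\!\pmod{q-1}\},\\
 \Delta&:=\{\delta\in\mathbb Z^m:s[\delta]\equiv0\!\!\pmod{q-1}\}.
\end{align*}
Thus $(\delta,-\delta)\in\Gamma$ exactly when $\delta\in\Delta$. For $P=(A,B)$ write $N(P):=A+B$. For $P\in\Gamma$ and $\mu\geqslant0$, set
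\[
 \mathcal F(P,\mu):=\{Q\in\Gamma:N(Q)=N(P),\ Q\geqslant-\mu\}.
\]

\begin{lemma}[Hermite's condition]\label{lem:hermite}
If $P\in\Gamma$ and $1\leqslant N(P)\leqslant p-2$, then
\[
 \sum_{(A,B)\in\mathcal F(P,0)}\frac{b^{[A]}}{A!\,B!}=0\qquad\text{in }\mathbb F_q.
\]
\end{lemma}
\begin{proof}
Put $N=N(P)$. As $0<[N]<q-1$ and $f$ is a permutation, the values of
\[
 (bX^u+X^v)^{[N]}=\prod_i\bigl(b^{p^i}X^{up^i}+X^{vp^i}\bigr)^{N_i}
 =\sum_{\substack{A+B=N\\A,B\geqslant0}}\frac{N!\,b^{[A]}}{A!\,B!}X^{u[A]+v[B]}
\]
on $\mathbb F_q$ sum to zero. For $k\geqslant1$, the sum of $x^k$ over $\mathbb F_q$ is $-1$ if $q-1\mid k$ and $0$ otherwise. Finally, $p\nmid N!$.
\end{proof}

Let $\sigma$ be the cyclic shift $e_i\mapsto e_{i+1}$. Since $[\sigma A]\equiv p[A]\pmod{q-1}$, both $\Gamma$ and $\Delta$ are $\mathbb Z[\sigma]$-modules. We have an orthogonal decomposition
\[
 \mathbb R^m=\bigoplus_{n\mid m}V_n,\qquad V_n:=\ker\Phi_n(\sigma),\qquad V_1=\mathbb R\one,
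\]
whose projections $\pi_n$ satisfy $m\pi_n\in\mathbb Z[\sigma]$. By the irreducibility of $\Phi_n$, the shifts of any nonzero integer vector in $V_n$ span $V_n$.

If $A\in\mathbb Z^m\cap V_n$, then $\Phi_n(p)[A]\equiv0\pmod{q-1}$. Hence $[A]$ lies in the subgroup of order $\Phi_n(p)$ of $\mathbb Z/(q-1)\mathbb Z$, and
\begin{equation}\label{eq:covol}
 \operatorname{covol}(\Delta\cap V_n)\ll\tau_n^{\varphi(n)},\qquad
 \operatorname{covol}(\Gamma\cap V_n^2)\ll p^{\varphi(n)}.
\end{equation}

\begin{lemma}\label{lem:geometry}
Let $n\mid m$.
\begin{enumerate}
\item[(i)] If $\delta\in\Delta$, then $\tau_1\mid\sum_i\delta_i$. If moreover $\pi_n\delta\ne0$, then $|\delta|\geqslant\tau_n/m$. In particular, every nonzero $\delta\in\Delta$ has $|\delta|\geqslant\tau/m$.
\item[(ii)] For all $X,Y\in V_n$ there is $(A,B)\in\Gamma\cap V_n^2$ with
\[
 |A-X|\ll\tau_n,\qquad|B-Y|\ll\tau_n+p/\tau_n.
\]
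\end{enumerate}
\end{lemma}
\begin{proof}
Put $t_n=\Phi_n(p)/g_n$, so that $t_n\mid[\delta]$ for $\delta\in\Delta$. For $n=1$ this is the first assertion. Let $\omega$ be a primitive $n$-th root of unity. If $\pi_n\delta\ne0$, then $\sum_i\delta_i\omega^i$ is a nonzero element of the kernel of the surjection $\mathbb Z[\omega]\to\mathbb Z/t_n\mathbb Z$ with $\omega\mapsto p$. The absolute value of its norm is therefore at least $t_n$. It is also at most $(m|\delta|)^{\varphi(n)}$. This proves (i).

By \eqref{eq:covol} and Minkowski's theorem, there are nonzero vectors $\delta\in\Delta\cap V_n$ and $(A',B')\in\Gamma\cap V_n^2$ with
\[
 |\delta|\ll\tau_n,\qquad|A'|\leqslant\tau_n/(2m),\qquad|A'+B'|\ll p/\tau_n.
\]
By (i), $A'+B'\ne0$. Express $X+Y$ as a real combination of the shifts of $A'+B'$ and round the coefficients. This gives $(A,B)\in\Gamma\cap V_n^2$ with $|A+B-X-Y|\ll p/\tau_n$. Adding an integer combination of the shifts of $(\delta,-\delta)$ makes $|A-X|\ll\tau_n$ without changing $A+B$.
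\end{proof}

\begin{lemma}\label{lem:generic}
There is a nonzero $(Y,Z)\in\Gamma$ with $|(Y,Z)|\ll\sqrt p$ such that each of $Y,Z$ is either zero or has pairwise distinct nonzero coordinates.
\end{lemma}
\begin{proof}
Minkowski's theorem gives a nonzero $(Y',Z')\in\Gamma\cap V_m^2$ of size $O(\sqrt p)$. Consider $(Y,Z)=\sum_{k<m}\lambda_k\sigma^k(Y',Z')$. If $Y'\ne0$, the map $\lambda\mapsto Y$ sends $\mathbb R^m$ onto $V_m$. The complexification of $V_m$ contains $(\omega^i)_i$ with $\omega$ of order $m$. Hence $Y_i$ and $Y_i-Y_k$, for $i\ne k$, are nonzero linear forms in $\lambda$. The same holds for $Z$ if $Z'\ne0$. The product of these forms has degree at most $2m^2$, so it is nonzero at some $\lambda\in\{0,\ldots,2m^2\}^m$.
\end{proof}

\section{The diagonal obstruction}\label{sec:diag}
The lattice
\[
 L:=\{(\alpha,\beta)\in\mathbb Z^2:u\alpha+v\beta\equiv0\!\!\pmod{p-1}\}
\]
has index $p-1$ in $\mathbb Z^2$. If $(\alpha,\beta)\in L$, then $(\alpha\one,\beta\one)\in\Gamma$. Since $u\equiv v\equiv r$ is a unit modulo $g_1$, we also have
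\begin{equation}\label{eq:g1}
 g_1\mid\alpha+\beta\qquad\text{for all }(\alpha,\beta)\in L.
\end{equation}

\begin{lemma}\label{lem:diag}
No nonzero $(\alpha,\beta)\in L$ satisfies
$0\leqslant\alpha\leqslant\tau/(4m^2)$ and $0\leqslant\beta\leqslant\tau_1/(2m)$.
\end{lemma}
\begin{proof}
Such a point has $1\leqslant\alpha+\beta\leqslant p-2$. By Lemma~\ref{lem:hermite}, the point $P=(\alpha\one,\beta\one)$ is not the only element of $\mathcal F(P,0)$. So there is a nonzero $\delta\in\Delta$ with $-\alpha\leqslant\delta\leqslant\beta$. The sum $\sum_i\delta_i$ is a multiple of $\tau_1$ and is at most $m\beta<\tau_1$. Hence it is at most $0$, and $|\delta|\leqslant m\alpha<\tau/m$. This contradicts Lemma~\ref{lem:geometry}(i).
\end{proof}

\begin{proposition}\label{prop:diag}
If $\tau\geqslant8m^3g_1$, then $L$ has a primitive vector $(c,-d)$ with
\[
 1\leqslant c\leqslant2mg_1,\qquad1\leqslant d\leqslant4m^2p/\tau.
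\]
\end{proposition}
\begin{proof}
The rectangle $|\alpha|\leqslant2mg_1$, $|\beta|\leqslant\tau_1/(2m)$ has area $4(p-1)$, so it contains a primitive vector of $L$. By Lemma~\ref{lem:diag}, this vector is $\pm(c,-d)$ with $c,d\geqslant1$. The line $d\alpha+c\beta=p-1$ meets $L$ in a coset of $\mathbb Z(c,-d)$. Take the point of this coset with $0\leqslant\beta<d$. As $c\beta<cd\leqslant p-1$, it has $0<\alpha<p/d$. Lemma~\ref{lem:diag} forces $\alpha>\tau/(4m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
We may assume $\tau\geqslant8m^3g_1$, since otherwise the bound is trivial. Take $(u,v)=(r,r+s)$. Then
\[
 (c-d)r\equiv ds\pmod{p-1}
\]
for a pair $(c,d)$ as in Proposition~\ref{prop:diag}. By \eqref{eq:g1}, $d\equiv c\pmod{g_1}$. Since $g_1<p/\tau$, there are $O(p/\tau)$ such pairs. If the congruence is solvable for a given pair, it has $\gcd(c-d,p-1)$ solutions. This number divides $ds$, and hence $cs$. It is therefore at most $\gcd(cs,p-1)\leqslant cg_1\ll g_1^2$.
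\end{proof}

\begin{corollary}\label{cor:short}
If $\tau\geqslant8m^2\sqrt p$, then $L$ contains a vector $(c,-d)$ with $c\ne d$ and $1\leqslant c,d\leqslant2mg_1$. In particular, $H\leqslant2mg_1$.
\end{corollary}
\begin{proof}
Here $g_1<p/\tau\leqslant\sqrt p/(8m^2)$, so Proposition~\ref{prop:diag} applies to both orders of $(u,v)$. It gives primitive vectors $(c,-d)$ and $(d',-c')$ of $L$ with $1\leqslant c,c'\leqslant2mg_1$ and $1\leqslant d,d'\leqslant\sqrt p/2$. Their determinant is a multiple of $p-1$ of absolute value at most $p/4$. It vanishes, so the two vectors are equal. If $c=d$, then $\tau_1\mid c$, which is impossible because $c<\tau$.
\end{proof}

\section{Cancellation among factorial terms}\label{sec:indep}
Throughout this section, suppose that
\begin{equation}\label{eq:step}
 (c,-d)\in L,\qquad c>d\geqslant1,\qquad\vartheta:=(c\one,-d\one)\in\Gamma.
\end{equation}
By \eqref{eq:g1}, $c>g_1$. Call $P\in\Gamma$ \emph{$\mu$-interior} if $P\geqslant\mu$ and $N(P)\leqslant p-1-\mu$. For an integer $x$, let $\|x\|$ be its distance from $p\mathbb Z$.

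\begin{proposition}[Forced coincidences]\label{prop:indep}
Let $K\geqslant\max(c,2m,6)$ be an integer, and assume $\mu,\tau\geqslant K^8$. Let $P$ be $\mu$-interior with $\#\mathcal F(P,\mu)\leqslant K$. Then there are $(A,B),(A',B')\in\mathcal F(P,\mu)$ and an index $i$ for which both of the following hold:
\begin{enumerate}
\item[(a)] $\|A_i-A'_k\|\leqslant K^7$ for some $k\ne i$, or $\|dA_i+cB_k\|\leqslant K^7$ for two different indices $k$;
\item[(b)] $\|B_i-B'_k\|\leqslant K^7$ for some $k\ne i$, or $\|dA_k+cB_i\|\leqslant K^7$ for some $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each integer $0\leqslant x\leqslant\mu/(2c)$, the point $P+x\vartheta$ is $(\mu/2)$-interior, and
\[
 \mathcal F(P+x\vartheta,0)=\{Q+x\vartheta:Q\in\mathcal F(P,\mu),\ Q+x\vartheta\geqslant0\}.
\]
Each $Q$ contributes for an interval of values of $x$. Hence there is a set $I$ of at least $\mu/(2c(2K+1))\geqslant K^5$ consecutive integers on which the set of contributing points is constant. Denote these points by $(A^j,B^j)$, $j\in J$; one of them is $P$. Lemma~\ref{lem:hermite} gives
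\begin{equation}\label{eq:relation}
 \sum_{j\in J}T_j(x)=0\quad(x\in I),\qquad
 T_j(x):=\frac{b^{[A^j]}}{(A^j+cx\one)!\,(B^j-dx\one)!}\ne0.
\end{equation}
If $x,x+1\in I$, then $T_j(x+1)=R_j(x)T_j(x)$, where
\begin{equation}\label{eq:R}
 R_j(X):=\prod_{i=0}^{m-1}
 \frac{\prod_{h=0}^{d-1}(B^j_i-dX-h)}{\prod_{h=1}^{c}(A^j_i+cX+h)}\in\mathbb F_p(X),
\end{equation}
and no factor in \eqref{eq:R} vanishes at $x$.

Put $R_j^{(k)}(X):=R_j(X)\cdots R_j(X+k-1)$, with $R_j^{(0)}=1$. For nonempty $J'\subseteq J$, consider the Casoratian
\[
 D_{J'}:=\det\bigl(R_j^{(k)}\bigr)_{0\leqslant k<\#J',\ j\in J'}.
\]
Clearing denominators in each column writes $D_{J'}$ as a quotient of polynomials of degree at most $mcK^2\leqslant K^4$. By \eqref{eq:relation}, $D_J$ vanishes at no fewer than $K^5-K>K^4$ elements of $\mathbb F_p$. Thus $D_J=0$.

Choose a minimal nonempty $J'$ with $D_{J'}=0$, and put $\nu=\#J'\geqslant2$. The cofactors $E_j=\pm D_{J'\setminus\{j\}}$ of the last row are nonzero and satisfy
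\[
 \sum_{j\in J'}E_jR_j^{(k)}=0\qquad(0\leqslant k<\nu).
\]
Replace $X$ by $X+1$ and use $R_j^{(k)}(X+1)=R_j^{(k+1)}(X)/R_j(X)$. This shows that the vector $(E_j(X+1)/R_j(X))_j$ also solves the equations with $1\leqslant k<\nu$. These equations have rank $\nu-1$, because the minor omitting column $j_0$ is $D_{J'\setminus\{j_0\}}(X+1)\prod_{j\ne j_0}R_j\ne0$. The two solutions are therefore proportional. For distinct $j,j'\in J'$ we obtain
\begin{equation}\label{eq:similar}
 \frac{R_j(X)}{R_{j'}(X)}=\frac{E(X+1)}{E(X)},\qquad E:=E_j/E_{j'},
\end{equation}
and $E$ has at most $4K^4<p$ finite zeros and poles.

Write $(A,B)=(A^j,B^j)$ and $(A',B')=(A^{j'},B^{j'})$. Partition $\mathbb F_p$ into arcs $\{z_0,z_0+1,\ldots,z_1-1\}$, where $z_0,z_1$ are consecutive points at which $E$ has order zero. Each arc has at most $4K^4+1$ points. The orders of the right side of \eqref{eq:similar} telescope to zero on each arc.

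Now write the left side as a quotient of the linear factors in \eqref{eq:R}, without cancellation. Its numerator consists of the factors involving $B$ and $A'$, and its denominator of those involving $A$ and $B'$. Working arc by arc, we can match the numerator factors bijectively with the denominator factors so that matched roots differ by an integer of absolute value at most $4K^4$. Multiplying by $c$, $d$ or $cd$ gives
\begin{align*}
 \|A_i-A'_k\|&\leqslant K^7&&\text{if an $A_i$-factor is matched with an $A'_k$-factor},\\
 \|B_i-B'_k\|&\leqslant K^7&&\text{if a $B_i$-factor is matched with a $B'_k$-factor},\\
 \|dA_i+cB_k\|&\leqslant K^7&&\text{if an $A_i$-factor is matched with a $B_k$-factor}.
\end{align*}

Let $\delta=A-A'=B'-B$, and choose $i$ with $|\delta_i|=|\delta|$. Lemma~\ref{lem:geometry}(i) gives $|\delta_i|>K^7$. Both points contribute for $x\in I$, so $|\delta_i|\leqslant p-1-\mu/2$. Hence $\|\delta_i\|>K^7$, and matches of the first two kinds have $k\ne i$. Any $B_i$-factor now gives (b). There are $c$ factors involving $A_i$ but only $d<c$ involving each $B_k$, which gives (a).
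\end{proof}

\section{Power sums with few terms and the square-root bound}\label{sec:few}
The numbers $\tau_n$ may have very different sizes, and $\mathcal F(P,0)$ is usually large. We reduce it one scale at a time.

\begin{proposition}[Few terms]\label{prop:few}
There are constants $G_0,C_1\geqslant1$, depending only on $m$, with the following property. Assume \eqref{eq:step} and $\tau\geqslant\sqrt p$. Let $G\geqslant\max(c,G_0)$ be an integer with $G^3\leqslant p$. Then there are an integer $K$ with $G\leqslant K\leqslant G^{C_1}$, a number $\mu\geqslant\tau/K$, and a $\mu$-interior point $P$ with $\#\mathcal F(P,\mu)\leqslant K$.
\end{proposition}

We keep the hypotheses of the proposition in the next two lemmas, taking $G_0$ sufficiently large. For $0<\mu<\tau_1$, put
\[
 W(\mu):=\bigoplus_{\tau_n\leqslant\mu}V_n.
\]
This is a rational subspace of $\one^\perp$, and there are $O(1)$ possibilities for it. Since $\tau\geqslant\sqrt p$, Lemma~\ref{lem:geometry}(ii) shows that
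\begin{equation}\label{eq:cover}
 \text{every point of $W(\mu)^2$ is within $O(\mu)$ of $\Gamma\cap W(\mu)^2$.}
\end{equation}
Fix a linear form $\ell$ on $\mathbb R^m$, depending only on $m$, whose coefficients are linearly independent over $\mathbb Q$. Write $\ell(P)$ for $\ell(N(P))$, and define
\[
 \mathcal S(P,\mu):=\{Q\in\Gamma:Q\geqslant-\mu,\ N(Q)-N(P)\in W(\mu),\ \ell(Q)\leqslant\ell(P)+\mu\}.
\]
This set contains $\mathcal F(P,\mu)$ and increases with $\mu$. For an integer $K\geqslant G$, say that $P\in\Gamma$ has \emph{type $(\mu,K)$} if $P\geqslant\mu$ and $\mathcal S(P,\mu)$ can be covered by $K$ cubes of side $\mu$. Subdividing the cubes shows that
\begin{equation}\label{eq:subdivide}
 \text{type }(\mu,K)\quad\Longrightarrow\quad\text{type }(\mu/K^4,K^{8m+1}).
\end{equation}

\begin{lemma}[Initial point]\label{lem:start}
Put $\mu_0:=p/G^3$. There is a point $P_0$ of type $(\mu_0,G^{8m})$ such that every nonnegative vector $N'$ in $N(P_0)+W(\mu_0)+[0,\mu_0]\one$ satisfies $N'\leqslant p-1-\mu_0$.
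\end{lemma}
\begin{proof}
We have $1\leqslant\mu_0<\tau_1$, since $g_1<G$. Put $W=W(\mu_0)$. Among the $\kappa\in\mathbb Z^m$ for which $\kappa+W$ contains a strictly positive vector $\xi$, choose one with $\sum_i\kappa_i$ minimal. Such a minimum exists because $\one$ qualifies and these sums are positive integers. We choose $\kappa$ and $\xi$ depending only on $W$. Then
\begin{equation}\label{eq:cube}
 X\in\kappa+W,\quad X\geqslant0\quad\Longrightarrow\quad X\leqslant1.
\end{equation}
Indeed, if $X_i>1$, then $(1-\varepsilon)X+\varepsilon\xi-e_i$ is strictly positive for small $\varepsilon>0$, so $\kappa-e_i$ would qualify.

Let $x_0=\lfloor p/G^2\rfloor\geqslant(G-1)\mu_0$. By \eqref{eq:cover}, some $w\in\Gamma\cap W^2$ is within $O(\mu_0)$ of $(p(\xi-\kappa),0)$. Set
\[
 P_0:=(p\kappa-\sigma\kappa,0)-x_0\vartheta+w
 =(p\xi-cx_0\one,\ dx_0\one)+O(\mu_0).
\]
Then $P_0\in\Gamma$, and $P_0\geqslant\mu_0$ because $cx_0\leqslant p/G$. The points of $\mathcal S(P_0,\mu_0)$ have coordinates at least $-\mu_0$ with total $O(p)$. They lie in a cube of side $G^4\mu_0$, which gives the stated type.

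Finally, let $N'\geqslant0$ lie in $N(P_0)+W+y\one$, where $0\leqslant y\leqslant\mu_0$. The vector $\eta=\sigma\kappa+((c-d)x_0-y)\one$ satisfies $\eta\geqslant\mu_0+1$, and $N'+\eta\in p\kappa+W$. By \eqref{eq:cube}, $N'+\eta\leqslant p$.
\end{proof}

We shall use Hoffman's error bound \cite{Hof}: for each real matrix $M$ there is a constant $C_M$ with the following property. If a system $MX\leqslant h$ is solvable, and $X_0$ violates each of its inequalities by at most $\rho$, then $X_0$ is within $C_M\rho$ of a solution. The constant is independent of $h$.

\begin{lemma}[Crossing a gap]\label{lem:jump}
Let $P$ have type $(\mu,K)$, where $\tau\leqslant\mu<\tau_1$. Let $\mu'$ be the largest $\tau_n$ not exceeding $\mu$, and suppose $\mu'\leqslant\mu/K^4$. Then there is a point $P'$ of type $(\mu',K^2)$ with
\[
 N(P')\in N(P)+W(\mu)+[0,\mu/2]\one.
\]
\end{lemma}
\begin{proof}
Put $W=W(\mu)=W(\mu')$ and $\mathcal S=\mathcal S(P,\mu)$. Suppose two points of $\mathcal S$ lie in different cosets of $W^2$, and let $(X,Y)$ be their difference. Then $X+Y\in W$, so for some $n$ with $\tau_n>\mu$ we have $m\pi_n(X,Y)=(\delta,-\delta)$ with $0\ne\delta\in\Delta\cap V_n$. By Lemma~\ref{lem:geometry}(i), $|X|\gg\mu$. Hence $\mathcal S$ meets only $O(K)$ cosets of $W^2$.

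By \eqref{eq:cover}, we can choose $\rho$ with $\mu'\leqslant\rho\ll\mu'$ such that every point of $W^2$ is within $\rho-\mu'$ of $\Gamma\cap W^2$. For each coset $\Xi$ of $W^2$ meeting $\mathcal S$, put
\[
 \alpha_\Xi:=\max_{(A,B)\in\Xi}\min_iA_i,\qquad
 \beta_\Xi:=\max_{(A,B)\in\Xi}\min_iB_i.
\]
These maxima exist because $W\subseteq\one^\perp$. Only $O(K\mu')$ integers $x$ satisfy $|\alpha_\Xi+cx|\leqslant\rho$ or $|\beta_\Xi-dx|\leqslant\rho$ for some $\Xi$. Since $\mu/(2c)\geqslant K^3\mu'/2$, we can fix an integer $0\leqslant x\leqslant\mu/(2c)$ that is not among them. Each translated coset $\Omega=\Xi+x\vartheta$ is a product of two cosets of $W$. Thus it either contains a point $\geqslant\rho$, in which case we call it \emph{good}, or contains no point $\geqslant-\rho$. The coset of $P+x\vartheta\geqslant0$ is good.

The nonnegative points of a good coset $\Omega$ form a product of two polytopes whose edges have rational directions. By the choice of $\ell$, there is a unique such point $\Omega^*$ at which $\ell$ is smallest. Choose a good coset $\Omega_0$ with $\ell(\Omega_0^*)$ minimal. Hoffman's bound gives a point $\geqslant\rho$ of $\Omega_0$ within $O(\rho)$ of $\Omega_0^*$. As $\Omega_0$ meets $\Gamma$, the choice of $\rho$ gives $P'\in\Gamma\cap\Omega_0$ with
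\[
 P'\geqslant\mu',\qquad
 \ell(P')\leqslant\ell(\Omega_0^*)+O(\mu')\leqslant\ell(P+x\vartheta)+O(\mu').
\]
Moreover, $N(P')\in N(P)+W+(c-d)x\one$, as required.

Let $Q\in\mathcal S(P',\mu')$. Then $Q-x\vartheta\geqslant-\mu'-\mu/2$, the vector $N(Q-x\vartheta)$ lies in $N(P)+W$, and $\ell(Q-x\vartheta)\leqslant\ell(P)+O(\mu')$. Hence $Q-x\vartheta\in\mathcal S$. So $Q$ lies in one of the translated cosets $\Omega$, and this coset is good because $Q\geqslant-\rho$. By the minimality of $\ell(\Omega_0^*)$, we have $\ell(Q)\leqslant\ell(\Omega^*)+O(\mu')$. The system
\[
 X\in\Omega,\qquad X\geqslant0,\qquad\ell(X)\leqslant\ell(\Omega^*)
\]
has $\Omega^*$ as its only solution. Hoffman's bound therefore gives $|Q-\Omega^*|\ll\mu'$. Thus $\mathcal S(P',\mu')$ is covered by $O(K)$, and hence by $K^2$, cubes of side $\mu'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Start with the point of Lemma~\ref{lem:start}. While the current type $(\mu,K)$ has $\mu\geqslant\tau$, apply Lemma~\ref{lem:jump} if its hypothesis holds, and then in either case apply \eqref{eq:subdivide}. Each round removes at least one summand from $W(\mu)$. After at most $m$ rounds we reach a point $P$ of type $(\mu,K)$ with
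\[
 \tau/K\leqslant\mu<\tau,\qquad K\leqslant G^{O(1)}.
\]
Since $\mu$ is at least halved in each round, $N(P)$ lies in $N(P_0)+W(\mu_0)+[0,\mu_0]\one$. So $P$ is $\mu$-interior by Lemma~\ref{lem:start}. Distinct points of $\mathcal F(P,\mu)$ are at least $\tau/m$ apart, whence $\#\mathcal F(P,\mu)\ll K$. Replacing $K$ by $K^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $g_n=\Phi_n(p)/\tau_n^{\varphi(n)}$ and $\Phi_n(p)\geqslant(p/2)^{\varphi(n)}$. The second assertion therefore follows from Corollary~\ref{cor:short}. For the first, it suffices to prove
\begin{equation}\label{eq:goal}
 \tau\leqslant(2g_1)^{O(1)}\sqrt p.
\end{equation}
Let $G$ be $g_1$ times a sufficiently large integer depending only on $m$, and suppose that $\tau\geqslant G^{12C_1}\sqrt p$. Corollary~\ref{cor:short} gives \eqref{eq:step} with $c\leqslant G$, for a suitable order of $(u,v)$. Also $G^3\leqslant p$, since $\tau<p$. Take $K,\mu,P$ from Proposition~\ref{prop:few}; then $p>\mu\geqslant K^{11}\sqrt p$.

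Let $(Y,Z)$ be as in Lemma~\ref{lem:generic}. For an integer $0\leqslant z\leqslant K^{10}$, put $P_z=P+z(Y,Z)$. As $|z(Y,Z)|\leqslant\mu/4$, this point is $(\mu/2)$-interior and
\[
 \mathcal F(P_z,\mu/2)\subseteq\mathcal F(P,\mu)+z(Y,Z).
\]
For points $(A,B),(A',B')$ in the set on the right, the expressions
\[
 A_i-A'_k,\qquad B_i-B'_k,\qquad dA_i+cB_k
\]
are affine functions of $z$. There are at most $3m^2K^2$ of them, and their slopes are respectively
\[
 Y_i-Y_k,\qquad Z_i-Z_k,\qquad dY_i+cZ_k.
\]
Each slope is smaller than $p$ in absolute value. So an expression with nonzero slope has $\|\cdot\|\leqslant K^7$ for at most $2K^7+1$ values of $z$. We can therefore choose $z$ so that $\|\cdot\|\leqslant K^7$ holds only for expressions of slope zero.

Apply Proposition~\ref{prop:indep} to $P_z$ and $\mu/2$. If $Y\ne0$, its coordinates are distinct, so (a) gives $dY_i+cZ_k=0$ for two different $k$. Then $Z$ has two equal coordinates. This forces $Z=0$ and $Y_i=0$, a contradiction. If $Y=0$, then $Z$ has distinct nonzero coordinates, and neither alternative in (b) can hold. This proves \eqref{eq:goal}.
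\end{proof}

\section{Prime-degree refinements}\label{sec:prime}
When $m$ is prime, $V_m=\one^\perp$. A power sum with few terms can then be found without assuming $\tau\geqslant\sqrt p$.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $G$ be $H$ times a sufficiently large integer depending only on $m$. By \eqref{eq:g1}, $g_1\leqslant2H$. The theorem is trivial if $p\leqslant G^{O(1)}$, so by \eqref{eq:goal} we may assume $\tau\leqslant p/G^8$. Then $\tau<\tau_1$, and hence $\tau=\tau_m$. Since $\gcd(\Phi_1(p),\Phi_m(p))$ divides $m$, we have $g\geqslant g_1g_m/m$ and $t\leqslant mp\,\tau^{m-1}$. It remains to rule out
\begin{equation}\label{eq:range}
 G^8\leqslant\tau\leqslant p/G^8.
\end{equation}

Assume \eqref{eq:range}, and let $(c,-d)\in L$ attain the height $H$. This vector is primitive in $L$, and $cd>0$ by Lemma~\ref{lem:diag}. After changing its sign and the order of $(u,v)$ if necessary, \eqref{eq:step} holds. Choose $(\alpha,\beta)\in L$ with
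\[
 d\alpha+c\beta=p-1,\qquad C_2\tau\leqslant\alpha\leqslant C_2\tau+c,
\]
where $C_2$ is a large constant depending only on $m$, fixed before $G$.

Write $u\alpha+v\beta=(p-1)h$, and choose integers $y,z$ with $uy+vz\equiv-h\pmod{q-1}$. Then
\[
 \bigl(\alpha e_0+y(e_1-e_0),\ \beta e_0+z(e_1-e_0)\bigr)\in\Gamma.
\]
Fix a vector $\omega\in(0,1)^m$, depending only on $m$, whose coordinates are distinct and sum to $1$. By Lemma~\ref{lem:geometry}(ii), adding a vector of $\Gamma\cap V_m^2$ gives a point $P=(A^0,B^0)\in\Gamma$ with coordinate sums $\alpha,\beta$ and
\[
 A^0=\frac\alpha m\one+O(\tau),\qquad B^0=\beta\omega+O(\tau+p/\tau).
\]
The implied constants here are independent of $C_2$. For large $C_2$, the point $P$ is $\tau$-interior, by \eqref{eq:range} and $2\leqslant c\leqslant G$.

Let $(A^0+\delta,B^0-\delta)\in\mathcal F(P,\tau)$. Then
\[
 -\alpha-m\tau\leqslant\sum_i\delta_i\leqslant\beta+m\tau.
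\]
As $c>g_1$, we have $\tau_1-\beta\geqslant(p-1)(1/g_1-1/c)\geqslant(p-1)/G^2$. Together with \eqref{eq:range}, this gives $|\sum_i\delta_i|<\tau_1$. By Lemma~\ref{lem:geometry}(i) the sum is zero. Since $\delta\geqslant-O(\tau)$, it follows that $|\delta|\ll\tau$. The same lemma then gives $\#\mathcal F(P,\tau)\ll1$. Moreover, every $(A,B)\in\mathcal F(P,\tau)$ satisfies
\[
 dA=O(p/G^7),\qquad cB=p\,\omega+O(p/G^7).
\]
For any two such points $(A,B),(A',B')$, we deduce that
\[
 \|dA_k+cB_i\|\gg p\quad\text{for all }i,k,\qquad
 \|B_i-B'_k\|\gg p/G\quad\text{for }i\ne k.
\]
Both quantities exceed $G^7$, because $p\geqslant G^{16}$. This contradicts Proposition~\ref{prop:indep}(b) with $K=G$ and $\mu=\tau$.
\end{proof}

\begin{thebibliography}{NPYY26}

\bibitem[ABK14]{ABK}
Mohamed Ayad, Kacem Belghaba, and Omar Kihel, \emph{On permutation binomials over finite fields}, Bull. Aust. Math. Soc. \textbf{89} (2014), no.~1, 112--124.

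\bibitem[Fan26]{Fan}
Xiang Fan, \emph{A complete classification of permutation binomials of the form $X^r(X^{q-1}+a)$ over finite fields}, 2026, arXiv:2609.20354.

\bibitem[Hof52]{Hof}
Alan J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem[HPL23]{HPL}
Xiang-dong Hou and Vincenzo Pallozzi Lavorante, \emph{New results on permutation binomials of finite fields}, Finite Fields Appl. \textbf{88} (2023), 102179.

\bibitem[LFW23]{LFW}
Yi Li, Xiutao Feng, and Qiang Wang, \emph{A classification of permutation binomials of the form $x^i+ax$ over $\mathbb F_{2^n}$ for dimensions up to $8$}, arXiv:2312.16908.

\bibitem[MZ09]{MZ}
Ariane M. Masuda and Michael E. Zieve, \emph{Permutation binomials over finite fields}, Trans. Amer. Math. Soc. \textbf{361} (2009), no.~8, 4169--4180.

\bibitem[NPYY26]{NPYY}
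Junna Ni, Xuan Pang, Jianhua Yu, and Pingzhi Yuan, \emph{Permutation binomials of the form $X^r(X^{q-1}+a)$ over finite fields}, 2026, arXiv:2609.28595.

\bibitem[PWZ96]{PWZ}
Marko Petkov\v sek, Herbert S. Wilf, and Doron Zeilberger, \emph{$A=B$}, A K Peters, Wellesley, MA, 1996.

\bibitem[TF26a]{TFa}
Zhichao Tang and Xiang Fan, \emph{Wendt's determinant and finiteness of prime characteristics for permutation binomials}, 2026, arXiv:2610.18584.

\bibitem[TF26b]{TFb}
Zhichao Tang and Xiang Fan, \emph{A complete classification of permutation binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields}, 2026, arXiv:2611.14162.

\bibitem[Tur88]{Tur}
Gerhard Turnwald, \emph{Permutation polynomials of binomial type}, Contributions to General Algebra 6, H\"older-Pichler-Tempsky, Vienna, 1988, pp.~281--286.

\bibitem[Wan87]{Wan}
Daqing Wan, \emph{Permutation polynomials over finite fields}, Acta Math. Sinica (N.S.) \textbf{3} (1987), no.~1, 1--5.

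\end{thebibliography}
\end{document}
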